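\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Int}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Nm}{\mathbf N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\chr}{char}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{cl}[lm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}

\title[Uniform bounded generation: a short proof]
{A short proof of uniform bounded elementary generation
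of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G35, 20H05}
\keywords{Chevalley groups; Dedekind rings; bounded generation}

\begin{abstract}
Kunyavski\u\i, Plotkin and Vavilov proved that the elementary width of a
simply connected Chevalley group of rank $l\ge2$ over a Dedekind ring of
arithmetic type is bounded in terms of its irreducible root system $\Phi$.
We give a short proof that treats all global fields and all root systems
together. Its arithmetic input is the existence of ray class fields and
Chebotarev's theorem. The resulting bound, $3|\Phi^+|+127\,l$, is explicit
for every ring, including the imaginary quadratic ones.
\end{abstract}

\maketitle

\section*{Introduction and State of Art}

Let $\Phi$ be a reduced irreducible root system of rank $l\ge2$ with $N$
positive roots. Let $R$ be a Dedekind ring of arithmetic type, that is, a
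ring of $S$-integers in a global field $K$. The {\bf elementary width} of
the simply connected Chevalley group $G(\Phi,R)$ is the least number of
root unipotents $x_\al(\xi)$, $\al\in\Phi$, $\xi\in R$, that suffices to
express each of its elements. It is known to admit a bound independent of
$R$. This result was assembled from the following pieces.

\smallskip
$\bullet$ In the number case, Carter and Keller \cite{CK} bounded the
width of $\SL(n,R)$, $n\ge3$, and Tavgen \cite{Tav} did so for the other
types. Their bounds involve the discriminant of $K$.

\smallskip
$\bullet$ Carter, Keller and Paige, see Morris \cite{Mor}, used model
theory to get a non-explicit bound for $\SL(n,R)$ in terms of $n$ and
$[K:\mathbb Q]$. Trost \cite{Tr1} extended their method to $\Sp(4,R)$.

\smallskip
$\bullet$ For number rings with infinitely many units, Morgan, Rapinchuk
and Sury \cite{MRS} showed that $\SL(2,R)$ has width at most $9$. Cooke and
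Weinberger \cite{CW} had obtained this under a Riemann hypothesis.

\smallskip
$\bullet$ In the function case, $\mathbb F_q[t]$ was treated by Nica
\cite{Nica} and by Kunyavski\u\i, Plotkin and Vavilov \cite{KPV1}. Trost
\cite{Tr2} found a bound for $\SL(n,R)$, $n\ge3$, valid for all function
fields; see also \cite{Tr3}.

\smallskip
$\bullet$ The general theorem is due to Kunyavski\u\i, Plotkin and Vavilov
\cite[Theorem~A]{KPV2}. They reduce to small rank by Tavgen's method and by
stability for $\mathrm K_1$, and handle $\SL(3,R)$ and $\Sp(4,R)$
separately. Function rings, number rings with infinitely many units, and
imaginary quadratic rings each require a different one of the methods
above.

\smallskip
The need for three different arguments, and the lack of an explicit bound
in the last case, were pointed out in \cite[Section~4]{Tr2}. The problem of
finding such a bound is raised again at the end of \cite{KPV2}. Here we
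prove the whole theorem by one argument, in the following form.

\begin{maintheorem}\label{thA}
Let $\Phi$ be a reduced irreducible root system of rank $l\ge2$, and $R$ a
Dedekind ring of arithmetic type. Then the elementary width of the simply
connected group $G(\Phi,R)$ is at most
$$L(\Phi)=3N+127\,l.$$
\end{maintheorem}

\begin{rk}
We use none of the results listed above, no stability theorem, no model
theory and no power residue symbols. We do not assume the theorem of Bass,
Milnor, Serre \cite{BMS} and Matsumoto \cite{Mat} that root unipotents
generate $G(\Phi,R)$; it follows from the proof. The textbook facts that we
do use are stated in Section~\ref{prelim}.
\end{rk}

Let $G_1,\dots,G_l$ be the copies of $\SL(2,R)$ attached to the fundamental
roots, and $U^\pm(R)$ the groups generated by the positive and by the
negative root unipotents. Every element of $U^\pm(R)$ is a product of $N$
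root unipotents, so Theorem~\ref{thA} is the conjunction of the next two
statements. Their hypotheses are those of Theorem~\ref{thA}.

\begin{maintheorem}\label{thB}
$G(\Phi,R)=U^-(R)\,U^+(R)\,G_l\cdots G_1\,U^-(R)$.
\end{maintheorem}

\begin{maintheorem}\label{thC}
Every element of each $G_i$ is a product of at most $127$ root unipotents
of $G(\Phi,R)$.
\end{maintheorem}

The plan for Theorem~\ref{thC} is that of Carter and Keller \cite{CK}, as
streamlined by Nica \cite{Nica}. Let $A=\sm abcd$. The power $A^n$ has
bounded length whenever $a^n\equiv1$ modulo $b$ or modulo $c$. If this
happens for two consecutive values of $n$, then $A$ has bounded length too.
The proof becomes short for three reasons.

\smallskip
$\bullet$ The arithmetic lemmas of \cite{CK,Tr2} control the exponent of
the whole group $(R/cR)^*$, and there the roots of unity and the ramified
primes of $K$ get in the way. We control only the {\it order of $a$} in
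this group. After two elementary moves, which make $a$ a uniformiser at a
few chosen primes, this order can be made prime to any given integer.
Combining radical extensions with ray class fields is a familiar device, see
\cite{CW,Len,MRS}, and so is separating them by ramification, see for
instance \cite{Ng}. What we add is the choice of $a$.

\smallskip
$\bullet$ One identity, valid in $\mathsf A_2$, $\mathsf C_2$ and
$\mathsf G_2$ alike, replaces the matrix calculations and swindling lemmas
of \cite{CK,Tav,Nica,KPV1,KPV2}. It is a quantitative form of the
multiplicativity of Mennicke symbols, compare
\cite[Theorem~5.4 and Lemma~13.3]{BMS} and \cite{Mat}. As in the symplectic
case of \cite{BMS,Tav,KPV1}, one passes from long roots to short ones by
making a matrix entry a perfect power.

\smallskip
$\bullet$ Theorem~\ref{thB} follows from the Bruhat decomposition over the
residue fields, with no induction on the rank. The use of highest weight
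vectors for such reductions goes back to \cite{Mat,Stein}. For related
factorisations into copies of $\SL_2$, see \cite[\S8]{St} and \cite{SiSm}.

\smallskip
Section~\ref{prelim} fixes notation, and Section~\ref{arith} contains all
the arithmetic. Theorem~\ref{thB} is proved in Section~\ref{rank}, the rank
two identity in Section~\ref{mult}, and Theorem~\ref{thC} in
Section~\ref{sl2}. Section~\ref{final} comments on the constants.

\section{Notation and preliminaries}\label{prelim}

\subsection{Chevalley groups}\label{chev}
For the facts in this subsection see \cite{St} and
\cite[Part~II, Chapters~1 and~2]{Jan}. Let $G$ be the simply connected
Chevalley group scheme of type $\Phi$ over $\Int$, with split maximal torus
$T$, Borel subgroups $B^\pm=TU^\pm$ and Weyl group $W$. We write
$\al_1,\dots,\al_l$ for the fundamental roots, $\varpi_1,\dots,\varpi_l$
for the fundamental weights, $s_\al$ for reflections and $\len$ for the
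length function on $W$. Put ${}^gh=ghg^{-1}$.

Each root $\al$ gives a closed embedding $\phi_\al\colon\SL_2\to G$, with
$$x_\al(\xi)=\phi_\al\sm1\xi01,\quad x_{-\al}(\xi)=\phi_\al\sm10\xi1,\quad
h_\al(\epsilon)=\phi_\al\sm\epsilon00{1/\epsilon},\quad
n_\al=\phi_\al\sm01{-1}0.$$
One has
${}^{h_\al(\epsilon)}x_\delta(\xi)=
x_\delta(\epsilon^{\langle\delta,\al^\vee\rangle}\xi)$ and
${}^{n_\al}x_\delta(\xi)=x_{s_\al\delta}(\pm\xi)$, and the root unipotents
satisfy the Chevalley commutator formula. We abbreviate $\phi_{\al_i}$ to
$\phi_i$ and $s_{\al_i}$ to $s_i$, so that $G_i=\phi_i(\SL(2,R))$.

Over a field, $G$ is the disjoint union of the {\it cells} $B^-wB^+$,
$w\in W$. The product map $U^-\times T\times U^+\to G$ is an open immersion
of schemes. The points of its image over a field form the cell of $w=1$.

Let $v_i$ generate the highest weight space of the Weyl module over $\Int$
with highest weight $\varpi_i$. Let $\Delta_i(g)$ be the coefficient of
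$v_i$ in the weight decomposition of $gv_i$. For $\SL_n$ these functions
are the leading principal minors. The vector $v_i$ is fixed by $U^+$ and by
$\phi_j(\SL_2)$ for $j\ne i$, while $\phi_i\sm abcd v_i=av_i+cv_i'$ with
$v_i'$ of weight $\varpi_i-\al_i$. This gives the following properties.

\begin{itemize}
\item[(M1)] $\Delta_i(u^-tu^+)=\varpi_i(t)$ for $u^\pm\in U^\pm$, $t\in T$.
Over a field, an element $g\in B^-wB^+$ has $\Delta_i(g)\neq0$ if and only
if $w\varpi_i=\varpi_i$.
\item[(M2)] For $g\in G(R)$ there are $x,y\in R$ such that
$\Delta_i\big(g\phi_i\sm abcd\big)=xa+yc$ identically. For $j\ne i$ one has
$\Delta_j(g\phi_i(A))=\Delta_j(g)$.
\end{itemize}

\subsection{Elementary length}
For $g\in G(R)$ let $|g|\le\infty$ be the least number of root unipotents
over $R$ with product $g$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. The
length is preserved by conjugation with $n_\al$, and by the diagonal
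automorphism $x_\delta(\xi)\mapsto x_\delta((-1)^{\mathrm{ht}\,\delta}\xi)$.

A row $(a,b)$ is {\it unimodular} if $aR+bR=R$. For such a row and a
fundamental root $\al$, put
$$\la_\al(a,b)=\min\big\{|\phi_\al(A)| : A\in\SL(2,R)
\text{ has first row }(a,b)\big\}.$$
The diagonal automorphism shows that $\la_\al(a,-b)=\la_\al(a,b)$. Two
matrices with the same first row differ by a left factor $\sm10\xi1$, so
\begin{equation}\label{row}
|\phi_\al(A)|\le\la_\al(a,b)+1\quad
\text{for every $A$ with first row $(a,b)$.}
\end{equation}

A {\it move} adds a multiple of one entry of a row to the other. It is
right multiplication by an elementary matrix, so it changes $\la_\al$ by at
most $1$. The chains of moves $(1,0)\to(1,b)\to(a,b)$ and
$(1,0)\to(1,1)\to(-1,1)\to(-1,b)\to(a,b)$ give
\begin{equation}\label{easy}
\la_\al(a,b)\le2\ \text{ if } a\in1+bR,\qquad
\la_\al(a,b)\le4\ \text{ if } a\in-1+bR.
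\end{equation}

\subsection{Arithmetic case}
Throughout, $R$ consists of the elements of a global field $K$ that are
integral outside $S$. Here $S$ is a finite non-empty set of places which
includes the archimedean ones. Non-archimedean places are written as
valuations with value group $\Int$. For a maximal ideal $\fq$ of $R$ we
denote the valuation by $v_\fq$ and put $\Nm\fq=|R/\fq|$. We need two
classical theorems, see \cite[Chapter~VII]{CF}, \cite[Chapter~XIII]{Weil}
and \cite[Chapter~9]{Ros}.

\smallskip
$\bullet$ {\bf Ray class fields.} Let $0\ne a\in R$. The ray class group
modulo $a$ is the group of fractional ideals of $R$ prime to $a$, divided
by the subgroup of all $xR$ such that $v_\fq(x-1)\ge v_\fq(a)$ for every
$\fq\ni a$. There is a finite abelian extension $H/K$ whose Galois group is
identified with this group by the Artin map. The places of $S$ split
completely in $H$. The ramification index of any $\fq$ in $H$ divides the
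order of $(R/\fq^{v_\fq(a)})^*$.

In particular, suppose that $c_0\in R\setminus\{0\}$ and a maximal ideal
$\fp$ are prime to $a$, and that $c_0R$ and $\fp$ have the same Artin
symbol. Then $\fp=cR$ with $c\equiv c_0\pmod a$.

\smallskip
$\bullet$ {\bf Chebotarev's theorem.} If $E/K$ is finite and Galois, every
element of $\Gal(E/K)$ is the Frobenius automorphism of infinitely many
primes of $E$.

\section{Arithmetic lemmas}\label{arith}

Call a non-zero $a\in R$ {\it admissible} if there is a set $Q$ of maximal
ideals, with $v_\fq(a)=1$ for all $\fq\in Q$, such that
\begin{itemize}
\item[(i)] every prime number $p\ne\chr K$ lies outside some $\fq\in Q$;
\item[(ii)] the integers $\Nm\fq-1$, for $\fq\in Q$, together with the
integers $v(a)$, for non-archimedean $v\in S$, have greatest common
divisor~$1$.
\end{itemize}
For example, $6$ is admissible in $\Int$, with $Q=\{2\Int,3\Int\}$.

\begin{lm}\label{prepare}
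Two moves take any unimodular row to a row $(a,b)$ with $a$ admissible and
$b\ne0$.
\end{lm}

\begin{proof}
Choose a finite set $Q$ satisfying (i). One ideal is enough in positive
characteristic, and two of different residue characteristics are enough
otherwise. Fix $\fq_0\in Q$ and put $f=\Nm\fq_0-1$. If all places of $S$
are archimedean, no prime number is invertible in $R$. In that case, for
each prime $p\mid f$ we add to $Q$ an ideal $\fq\ni p$. Then
$p\nmid\Nm\fq-1$, so (ii) holds.

By the Chinese remainder theorem, a first move places $b$ outside all
$\fq\in Q$, and a second one gives $v_\fq(a)=1$ for all $\fq\in Q$.

It remains to ensure (ii) when $S$ contains a non-archimedean place $v$.
Put $I=b\prod_{\fq\in Q}\fq^2$. Choose non-zero $x,y\in I$ with
$v(x/y)=1$, and $r\in R$ with $v(r)<0$. For large $j$ the element
$z=xy^{f-1}r^{fj}$ of $I$ satisfies $v(z)<v(a)$ and $v(z)\equiv1\pmod f$.
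Thus $v(a+z)$ is prime to $f$, and $a+z$ is admissible. Since $z\in bR$,
adding $z$ can be made part of the second move.
\end{proof}

\begin{lm}\label{order}
Let $a$ be admissible, $aR+c_0R=R$, and $n\ge1$. Then there is a non-zero
$c\equiv c_0\pmod a$ such that the order of $a$ in $(R/cR)^*$ is prime
to~$n$.
\end{lm}

\begin{proof}
Note that $c_0\ne0$, since $a$ is not a unit. The ideal $cR$ will be
maximal. In positive characteristic the order of $a$ is then automatically
prime to $\chr K$, so we may assume that $\chr K\nmid n$. Below, $p$ runs
over the prime divisors of $n$.

Let $H$ be the ray class field modulo $a$. A global field has only finitely
many roots of unity, so $[K(\mu_{p^e}):K]\to\infty$ as $e\to\infty$. Fix
$e\ge1$ with
\begin{equation}\label{count}
\sum_{p\mid n}\frac1{[K(\mu_{p^e}):K]}<\frac1{[H:K]}.
\end{equation}
Put $m=n^e$ and $F=K(\theta)$, where $\theta^m=a$. By Eisenstein's
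criterion, $F/K$ has degree $m$ and is totally ramified at every
$\fq\in Q$. We claim that
\begin{equation}\label{disjoint}
F\cap K(\mu_{p^e})=K\qquad\text{and}\qquad F\cap H=K.
\end{equation}
The first equality holds because, by (i), $K(\mu_{p^e})$ is unramified at
some $\fq\in Q$. For the second, put $D=F\cap H$ and $d=[D:K]$. Each
$\fq\in Q$ is totally ramified in $D$, and its ramification index in $H$
divides $\Nm\fq-1$. Hence $d\mid\Nm\fq-1$. A non-archimedean $v\in S$
splits completely in $D$, so it extends to a $\Int$-valued valuation of
$D$. The norm $\eta$ of $\theta$ from $F$ to $D$ satisfies
$\eta^m=a^{m/d}$, whence $v(a)=d\,v(\eta)$. Now (ii) gives $d=1$.

The field $E=FH(\mu_m)$ is Galois over $K$. By \eqref{disjoint}, the group
$\Gamma=\Gal(E/F)$ maps onto $\Gal(H/K)$ and onto each
$\Gal(K(\mu_{p^e})/K)$. The proportion of elements of $\Gamma$ that act on
$H$ as the Artin symbol of $c_0R$ is therefore $1/[H:K]$. The proportion
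that act trivially on $\mu_{p^e}$ is $1/[K(\mu_{p^e}):K]$. By
\eqref{count}, some $\sigma\in\Gamma$ acts on $H$ as the Artin symbol of
$c_0R$ and acts non-trivially on every $\mu_{p^e}$.

By Chebotarev's theorem for $E/K$, this $\sigma$ is the Frobenius
automorphism of a prime $\fP$ lying over a maximal ideal $\fp$ of $R$ with
$an\notin\fp$. The action on $H$ gives $\fp=cR$ with
$c\equiv c_0\pmod a$. Since $\sigma\theta=\theta$, the residue of $\theta$
modulo $\fP$ lies in $R/\fp$, so $a$ is an $m$-th power in $(R/\fp)^*$.
Since $\sigma$ raises the elements of $\mu_{p^e}$ to the power $\Nm\fp$, we
have $p^e\nmid\Nm\fp-1$. But $p^e\mid m$, so every $m$-th power in
$(R/\fp)^*$ has order prime to $p$.
\end{proof}

\section{Rank reduction}\label{rank}

We first recall how a fundamental $\SL_2$ acts on the cells.

\begin{lm}\label{cell}
Over a field, let $g\in B^-wB^+$ and let $\al$ be a fundamental root. Write
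$\{w,ws_\al\}=\{w',w''\}$ with $\len w'<\len w''$. Then $g\phi_\al(\SL_2)$
lies in the union of the cells of $w'$ and $w''$. At least one of $g$ and
$gx_{-\al}(1)$ lies in the cell of $w'$.
\end{lm}

\begin{proof}
The parabolic subgroup $P=\phi_\al(\SL_2)B^+$ is the disjoint union of the
cosets $x_{-\al}(\xi)B^+$ and the coset $n_\al B^+$. We have $gP=b\dot w'P$
for some $b\in B^-$ and a representative $\dot w'$ of $w'$. Since
$w'\al>0$, all the cosets $b\dot w'x_{-\al}(\xi)B^+$ lie in the cell of
$w'$. The only other coset in $gP$ is $b\dot w'n_\al B^+$, which lies in
the cell of $w''$. It cannot equal both $gB^+$ and $gx_{-\al}(1)B^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
For $h\in G(R)$ and a maximal ideal $\fp$, let $w_\fp(h)\in W$ label the
cell of $h$ modulo $\fp$. By (M1), $w_\fp(h)\ne1$ exactly when $\fp$
contains $\Delta_1(h)\cdots\Delta_l(h)$. So if $w_\fp(h)=1$ for one $\fp$,
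the same holds for all but finitely many $\fp$. Call such an $h$
{\it generic}. Now let $g\in G(R)$.

\smallskip
$\bullet$ {\bf Step 1.} {\it There is $h\in gU^-(R)$ with
$\len w_\fp(h)\le1$ for all $\fp$.}

Repeated use of Lemma~\ref{cell} modulo one maximal ideal shows that
$gU^-(R)$ contains generic elements. Among them choose $h$ minimising the
finite sum
$$\sum_\fp\max\big(\len w_\fp(h)-1,\,0\big).$$
Suppose that $\len w_\fq(h)\ge2$ for some $\fq$. Choose a fundamental root
$\al$ for which $w_\fq(h)s_\al$ is shorter than $w_\fq(h)$. Let $\Sigma$
consist of all $\fp$ with $w_\fp(h)\neq1$ and one further maximal ideal. By
Lemma~\ref{cell} and the Chinese remainder theorem, there is
$h'=hx_{-\al}(\xi)$, $\xi\in R$, such that $w_\fp(h')$ is the shorter of
$w_\fp(h)$ and $w_\fp(h)s_\al$ for every $\fp\in\Sigma$. The extra ideal
shows that $h'$ is generic. No length has grown on $\Sigma$, and the length
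at $\fq$ has dropped. Outside $\Sigma$ we have
$w_\fp(h')\in\{1,s_\al\}$. So the sum has decreased, a contradiction.

\smallskip
$\bullet$ {\bf Step 2.} {\it If $\len w_\fp(h)\le1$ for all $\fp$, then for
each $i$ there is $h'\in hG_i$ with the same property and with
$\Delta_i(h')=1$.}

For every $\fp$, the pair $\{w_\fp(h),w_\fp(h)s_i\}$ is either $\{1,s_i\}$
or $\{s_j,s_js_i\}$ with $j\ne i$. Its shorter member fixes $\varpi_i$, and
its longer member does not. By Lemma~\ref{cell} and (M1), $\Delta_i$ does
not vanish identically on $hG_i$ modulo any $\fp$. Hence the elements $x,y$
that (M2) attaches to $h$ generate $R$. Choose $a,c\in R$ with $xa+yc=1$
and put $h'=h\phi_i\sm a{-y}cx$. Then $\Delta_i(h')=1$. By (M1),
$w_\fp(h')$ fixes $\varpi_i$, so it is the shorter member of the pair.

\smallskip
Starting from Step 1, apply Step 2 for $i=1,\dots,l$ in turn. By (M2) we
reach an element $h\in gU^-(R)G_1\cdots G_l$ with $\Delta_i(h)=1$ for all
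$i$. Modulo every maximal ideal it lies in the open subscheme $U^-TU^+$, so
$h=u^-tu^+$ with all three factors defined over $R$. Finally
$\varpi_i(t)=1$ for all $i$, which means that $t=1$. Solving for $g$ gives
the theorem.
\end{proof}

\section{Multiplicativity lemma}\label{mult}

In this section and the next, $\al$ and $\be$ are adjacent fundamental
roots, and $\al$ is not longer than $\be$. Thus
$$\langle\al,\be^\vee\rangle=-1,\qquad
\langle\be,\al^\vee\rangle=-k,\qquad k\in\{1,2,3\}.$$
Put $\ga=s_\al\be=k\al+\be$. Then $\ga^\vee=\al^\vee+\be^\vee$, that is,
$h_\ga=h_\al h_\be$. The roots $i\al+j\be$ with $j\ge1$ correspond to the
pairs $(i,j)=(0,1),\dots,(k,1)$ and, if $k=3$, the pair $(3,2)$.

We use the commutator formula in the following form. For
$M=\sm pqrs\in\SL(2,K)$ and $t\in K$,
\begin{equation}\label{conj}
\begin{aligned}
{}^{\phi_\al(M)}x_\be(t)&=\prod x_{i\al+j\be}
\big(c_{ij}\,q^is^{kj-i}t^j\big),\\
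{}^{\phi_\al(M)}x_{-\be}(t)&=\prod x_{-i\al-j\be}
\big(c'_{ij}\,r^ip^{kj-i}t^j\big).
\end{aligned}
\end{equation}
The products run over the above pairs in any prescribed order. The
constants are integers, and $c_{k1}=\pm1$. Only $c_{32}$ and $c'_{32}$
depend on the order.

To check the first line, note that both sides are polynomial in $M$ and
$t$, so we may assume $s\ne0$. Then
$\phi_\al(M)=x_\al(q/s)h_\al(1/s)x_{-\al}(r/s)$. The last factor commutes
with $x_\be(t)$, and the middle one conjugates it to $x_\be(s^kt)$. What is
left is the commutator formula for $x_\al(q/s)$ and $x_\be(s^kt)$. The
second line follows in the same way from
$\phi_\al(M)=x_{-\al}(r/p)h_\al(p)x_\al(q/p)$.

\begin{lm}\label{identity}
Let $A=\sm abcd$ and $A'=\sm a{b'}{c'}{d'}$ lie in $\SL(2,R)$, with
$a\ne0$. Then
$$\phi_\al(A)\,\phi_\be(A')=e_1\cdot{}^{n_\al}\phi_\be(C)\cdot e_2,$$
where $e_1,e_2\in G(R)$ satisfy $|e_1|+|e_2|\le10$, and $C\in\SL(2,R)$ has
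first row $(a,\pm b^kb')$.
\end{lm}

\begin{proof}
We compute in $G(K)$. Put $M=\sm1bc{ad}=\sm10c1\sm1b01$. Then
$$h_\be(a)^{-1}\phi_\al(A)h_\be(a)=\phi_\al\sm a{ab}{c/a}d
=h_\al(a)\phi_\al(M),$$
that is, $\phi_\al(A)h_\be(a)=h_\ga(a)\phi_\al(M)$. Since
$\phi_\be(A')=x_{-\be}(c'/a)h_\be(a)x_\be(b'/a)$, we obtain
$$\phi_\al(A)\phi_\be(A')={}^{\phi_\al(A)}x_{-\be}(c'/a)\cdot h_\ga(a)
\cdot{}^{\phi_\al(M)}x_\be(b'/a)\cdot x_{-\al}(c)x_\al(b).$$
Expand the two conjugates by \eqref{conj}, placing the factors for
$\pm\ga$ next to $h_\ga(a)$. In the first conjugate $p=a$, and in the
second $s=ad$. So each parameter indexed by $(i,j)$ lies in $a^{kj-i-j}R$.
This exponent is non-negative unless $(i,j)=(k,1)$. Each conjugate thus
consists of its factor for $\pm\ga$ and at most four root unipotents over
$R$. Hence
$$\phi_\al(A)\phi_\be(A')=
e_1\cdot x_{-\ga}(*)\,h_\ga(a)\,x_\ga(\pm b^kb'/a)\cdot e_2,
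\qquad |e_1|\le4,\quad|e_2|\le6.$$
The middle product equals ${}^{n_\al}\phi_\be(C)$ for a matrix
$C\in\SL(2,K)$ with first row $(a,\pm b^kb')$. The equation itself shows
that $\phi_\be(C)\in G(R)$. As $\phi_\be$ is a closed embedding, $C$ has
entries in $R$.
\end{proof}

\begin{cl}
Let $(a,b)$ and $(a,b')$ be unimodular rows, and let $A\in\SL(2,R)$ have
first row $(a,b)$. Then
\begin{align}
\la_\be(a,b^kb')&\le\la_\al(a,b)+\la_\be(a,b')+10,\label{up}\\
|\phi_\al(A)|&\le\la_\be(a,b^k)+13.\label{down}
\end{align}
\end{cl}

\begin{proof}
If $a=0$, then $b$ and $b'$ are units, and \eqref{row} and \eqref{easy}
suffice. Let $a\ne0$. For \eqref{up}, apply the lemma to matrices realising
the two minima on the right. For \eqref{down}, apply it to $A$ and a matrix
$A'$ with first row $(a,1)$ and $|\phi_\be(A')|\le2$, and estimate
$|\phi_\be(C)|$ by \eqref{row}.
\end{proof}

\section{$\SL(2,R)$: short and long roots}\label{sl2}

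The factorisation used in the next proof is taken from
\cite[Lemma~1]{CK}.

\begin{lm}\label{power}
Let $A\in\SL(2,R)$ have first row $(a,b)$, and let $n\ge1$ satisfy
$a^n\in1+bR$. Then $|\phi_\al(A^n)|\le53$.
\end{lm}

\begin{proof}
Define $X,Y\in\Int[t]$ by $Z^n\equiv X+YZ\pmod{Z^2-tZ+1}$. Substituting
$\sm0{-1}1t$ for $Z$ and taking determinants gives $X^2+tXY+Y^2=1$. So $Y$
divides $(X-1)(X+1)$. By unique factorisation in $\Int[t]$, we can write
$Y=Y_1Y_2$ with $Y_1\mid X-1$ and $Y_2\mid X+1$.

Let $x,y_1,y_2\in R$ be the values of $X,Y_1,Y_2$ at the trace of $A$. By
the Cayley--Hamilton theorem, $A^n$ has first row $(a_n,y_1y_2b)$, where
$a_n=x+y_1y_2a$. We have
$$a_n\in1+y_1R,\qquad a_n\in-1+y_2R,\qquad a_n\in a^n+bR=1+bR,$$
the last because $A$ is triangular modulo $b$. Three applications of
\eqref{up}, followed by \eqref{easy}, give
$$\la_\be\big(a_n,(y_1y_2b)^k\big)\le
\la_\al(a_n,y_1)+\la_\al(a_n,y_2)+\la_\al(a_n,b)+\la_\be(a_n,1)+30\le40.$$
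Now apply \eqref{down} to $A^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
The Dynkin diagram is connected and $l\ge2$, so every fundamental root
occurs as $\al$ or as $\be$ in a pair of the kind fixed in
Section~\ref{mult}. Let $A_0\in\SL(2,R)$.

\smallskip
$\bullet$ {\bf The root $\al$.} By Lemma~\ref{prepare}, two column
operations turn $A_0$ into a matrix $\sm ab{c_0}{d_0}$ with $a$ admissible
and $b\ne0$. Let $n$ be the order of $a$ in the finite group $(R/bR)^*$. By
Lemma~\ref{order}, one row operation gives a matrix $A=\sm abcd$ for which
the order $n'$ of $a$ modulo $c$ is prime to $n$. Choose $m\ge1$ with
$n'\mid m$ and $n\mid m+1$, and write
$$A=A^{m+1}\cdot A^{-m}.$$
Lemma~\ref{power} applies to $A^{m+1}$. It also applies to
$(A^{\mathsf T})^m$, since the transpose $A^{\mathsf T}$ has first row
$(a,c)$. Conjugation by $n_\al$ takes $\phi_\al((A^{\mathsf T})^m)$ to
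$\phi_\al(A^{-m})$. Therefore
\begin{equation}\label{short}
|\phi_\al(A_0)|\le3+53+53=109.
\end{equation}

\smallskip
$\bullet$ {\bf The root $\be$.} By Lemmas~\ref{prepare} and~\ref{order},
three moves take the first row of $A_0$ to a row $(a,c)$ such that the
order of $a$ modulo $c$ is prime to $k$. Then $a\equiv z^k\pmod c$ for some
power $z$ of $a$. Make two more moves,
$$(a,c)\to(z^k-c,\,c)\to(z^k-c,\,z^k).$$
By \eqref{up} with $b=z$ and $b'=1$, together with \eqref{short} and
\eqref{easy}, the last row has $\la_\be\le109+2+10=121$. Hence
$|\phi_\be(A_0)|\le121+5+1=127$ by \eqref{row}.
\end{proof}

With Theorems~\ref{thB} and~\ref{thC} established, Theorem~\ref{thA} is
proved.

\section{Concluding remarks}\label{final}

$\bullet$ We have not optimised the constants. In several cases where
\cite{KPV2} gives an explicit bound, that bound is smaller than ours. One
example is the value $90$ for $\Sp(4,R)$ in the function case.

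\smallskip
$\bullet$ For $\SL(3,R)$ the same proof gives more. Here
$\la_\al=\la_\be$, and the constant $10$ in Lemma~\ref{identity} becomes
$4$. In Lemma~\ref{power} two applications of \eqref{up} then give
$\la_\al(a_n,y_1y_2b)\le16$. So $53$ becomes $17$, and $109$ becomes $37$.
The usual reduction from $\SL(3,R)$ to $\SL(2,R)$ over a Dedekind ring
takes $7$ elementary operations, see \cite{CK}. Thus the bound $44$,
obtained in \cite{KPV2} for function rings, holds for every Dedekind ring
of arithmetic type.

\smallskip
$\bullet$ The argument does not carry over unchanged to congruence
subgroups. When all places of $S$ are archimedean, condition (ii) forces
$a$ to lie in a prime above each prime divisor of the number of roots of
unity in $K$. This may conflict with a congruence $a\equiv1$ modulo the
level. Some obstruction is to be expected, since the congruence kernel is
non-trivial for rings of integers of totally imaginary fields \cite{BMS}.

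\begin{thebibliography}{KPV2}

\bibitem[BMS]{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, {\it Solution of the
congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\Sp_{2n}$
$(n\ge2)$}, Publ. Math. IH\'ES {\bf 33} (1967), 59--137.

\bibitem[CK]{CK} D.~Carter, G.~Keller, {\it Bounded elementary generation
of $\SL_n(\mathcal O)$}, Amer. J. Math. {\bf 105} (1983), 673--687.

\bibitem[CF]{CF} J.~W.~S.~Cassels, A.~Fr\"ohlich (eds.), {\it Algebraic
Number Theory}, Academic Press, 1967.

\bibitem[CW]{CW} G.~Cooke, P.~J.~Weinberger, {\it On the construction of
division chains in algebraic number rings, with applications to $\SL_2$},
Comm. Algebra {\bf 3} (1975), 481--524.

\bibitem[Jan]{Jan} J.~C.~Jantzen, {\it Representations of Algebraic
Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KPV1]{KPV1} B.~Kunyavski\u\i, E.~Plotkin, N.~Vavilov, {\it Bounded
generation and commutator width of Chevalley groups: function case},
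arXiv:2204.10951.

\bibitem[KPV2]{KPV2} B.~Kunyavski\u\i, E.~Plotkin, N.~Vavilov, {\it Uniform
bounded elementary generation of Chevalley groups}, arXiv:2307.15756.

\bibitem[Len]{Len} H.~W.~Lenstra, Jr., {\it On Artin's conjecture and
Euclid's algorithm in global fields}, Invent. Math. {\bf 42} (1977),
201--224.

\bibitem[Mat]{Mat} H.~Matsumoto, {\it Sur les sous-groupes arithm\'etiques
des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf 2} (1969), 1--62.

\bibitem[MRS]{MRS} A.~V.~Morgan, A.~S.~Rapinchuk, B.~Sury, {\it Bounded
generation of $\SL_2$ over rings of $S$-integers with infinitely many
units}, Algebra Number Theory {\bf 12} (2018), 1949--1974.

\bibitem[Mor]{Mor} D.~W.~Morris, {\it Bounded generation of $\SL(n,A)$
(after D.~Carter, G.~Keller, and E.~Paige)}, New York J. Math. {\bf 13}
(2007), 383--421.

\bibitem[Ng]{Ng} D.~Q.~N.~Nguyen, {\it Polynomial parametrization of
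$\SL_2$ over global function field rings}, arXiv:2610.12705.

\bibitem[Nic]{Nica} B.~Nica, {\it On bounded elementary generation for
$\SL_n$ over polynomial rings}, Israel J. Math. {\bf 225} (2018), 403--410.

\bibitem[Ros]{Ros} M.~Rosen, {\it Number Theory in Function Fields},
Springer, 2002.

\bibitem[SiSm]{SiSm} S.~Sinchuk, A.~Smolensky, {\it Decompositions of
congruence subgroups of Chevalley groups}, arXiv:1511.02906.

\bibitem[Ste]{Stein} M.~R.~Stein, {\it Stability theorems for $K_1$, $K_2$
and related functors modeled on Chevalley groups}, Japan. J. Math. {\bf 4}
(1978), 77--108.

\bibitem[Stb]{St} R.~Steinberg, {\it Lectures on Chevalley Groups}, Amer.
Math. Soc., 2016.

\bibitem[Tav]{Tav} O.~I.~Tavgen, {\it Bounded generation of Chevalley
groups over rings of algebraic $S$-integers}, Math. USSR-Izv. {\bf 36}
(1991), 101--128.

\bibitem[Tr1]{Tr1} A.~A.~Trost, {\it Bounded generation by root elements
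for Chevalley groups defined over rings of integers of function fields with
an application in strong boundedness}, arXiv:2108.12254.

\bibitem[Tr2]{Tr2} A.~A.~Trost, {\it Elementary bounded generation for
$\SL_n$ for global function fields and $n\ge3$}, arXiv:2206.13958.

\bibitem[Tr3]{Tr3} A.~A.~Trost, {\it Stability, bounded generation and
strong boundedness}, arXiv:2305.11562.

\bibitem[Weil]{Weil} A.~Weil, {\it Basic Number Theory}, 3rd ed., Springer,
1974.

\end{thebibliography}

\end{document}
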